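\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{\mathrm{top}}

\begin{document}

\title{Closed gorms, critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gorms on a manifold $M$ are functions on the superspace of maps
$\R^{0|2}\to M$. Kochan and \v Severa found that for compact connected $M$
the integral of a closed integrable gorm $\gamma$ is a universal multiple of
$\gamma|_M\,\chi(M)$, and they deduced this from the Chern--Gauss--Bonnet
theorem. We give a short proof with no metric, connection or curvature: we
multiply $\gamma$ by $e^{it\,d_1d_2f}$, where $f$ is a Morse function, and
use Fourier inversion. It is enough that $\gamma$ be closed for one of the two
differentials. The multiple turns out to be $(2\pi i)^{\dim M}$, which
corrects the constant in the original statement.
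\end{abstract}

\tableofcontents

\section{Introduction}

Maps from the odd plane $\R^{0|2}$ to an $m$-dimensional manifold $M$ form a
supermanifold $(\Pi T)^2M$. Its functions, the (pseudodifferential)
\emph{gorms} of Kochan and \v Severa \cite{KS}, carry two differentials
$d_1,d_2$, and they can be integrated without any choice of volume form or
orientation. According to the theorem of \cite[Section 6]{KS}, the integral of
a closed gorm sees only two things: the value of the gorm on constant maps, and
the Euler characteristic of $M$.

The original proof goes through Riemannian geometry. A metric gives one special
closed gorm, Gaussian along the fibres of $TM$. A computation in normal
coordinates turns its integral into that of the Pfaffian of the curvature, and
the Chern--Gauss--Bonnet theorem evaluates the latter. A general gorm is then
compared with the special one, using a homotopy formula coming from
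$\mathit{Diff}(\R^{0|2})$ and a limit. Berwick-Evans \cite{BE} computed the
integral of the special gorm by deforming it with a Morse function, in the
manner of Mathai and Quillen \cite{MQ}; see also \cite[Section 6.1]{DM}. This
makes Chern--Gauss--Bonnet a consequence rather than an input. The metric and
its curvature remain, however, and to reach all closed gorms one still needs
the comparison.

Our observation is that no special gorm is needed. For a Morse function $f$,
the oscillating gorm $e^{it\,d_1d_2f}$ tends, as $t\to\infty$, to a signed sum
of delta functions at the critical points. Multiplication by it does not change
the integral of a closed gorm with compact support, and these two facts give
the theorem for such gorms. Any other closed integrable gorm is a limit of
compactly supported ones. Beyond calculus, we use only the Morse lemma and the
expression of $\chi(M)$ as a signed number of critical points.

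The ingredients have a history. Inserting the exponential of an exact term is
the standard device of supersymmetric localization, which goes back to Witten
\cite{W}. We take it in the oscillatory form of Schwarz and Zaboronsky
\cite{SZ}, who also use closed cutoff functions. (The localization formulas of
\cite{SZ,Z} do not apply to $d_1$ as they stand: they require an odd vector
field that is nondegenerate transversally to its zeros, whereas $d_1^2=0$.) That
the formal integral of $e^{i\,d_1d_2f}$ counts critical points with signs is
familiar in physics from the work of Parisi and Sourlas \cite{PS}; see
\cite[Section 2.1]{KD} for a recent account. What we add is that an arbitrary
closed gorm can itself supply the convergence that this formal integral lacks,
so that the whole theorem follows at once.

Section 2 recalls gorms and proves the two properties of their integral that we
need. In Section 3 we compute two limits in $\R^m$, and in Section 4 we state
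and prove the theorem. The short Section 5, on which the proof does not depend,
checks the constant on the sphere and discusses the integrability hypothesis.

\subsubsection*{Remarks on notation}

We keep the coordinates and the normalization of the integral of \cite{KS}.
The word ``gorm'' means any smooth function on $(\Pi T)^2M$, with complex values
allowed, and ``closed'' means $d_1\gamma=0$. Manifolds have no boundary and
need not be orientable. Repeated upper and lower indices are summed, and $i$
is always $\sqrt{-1}$.

\section{Gorms and their integrals}

\subsection{Gorms in coordinates}

Local coordinates $x^j$ on $M$ give coordinates on $(\Pi T)^2M$: the even ones
$x^j$ and $y^j=d_1d_2x^j$, and the odd ones $\xi^j_a=d_ax^j$ ($a=1,2$). The
differentials are the anticommuting odd derivations, of square zero,
\[
d_1=\xi_1^j\,\partial_{x^j}+y^j\,\partial_{\xi_2^j},\qquad
d_2=\xi_2^j\,\partial_{x^j}-y^j\,\partial_{\xi_1^j}.
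\]
For a function $f$ on $M$ we thus have
\begin{equation}\label{eq:ddf}
d_1d_2f=\frac{\partial f}{\partial x^j}\,y^j
+\frac{\partial^2f}{\partial x^j\partial x^k}\,\xi_1^j\xi_2^k .
\end{equation}
In particular, other coordinates $\tilde x$, with Jacobi matrix $J(x)$, give
\begin{equation}\label{eq:change}
\tilde\xi_a=J\xi_a,\qquad \tilde y=Jy+n,
\end{equation}
where $n$ is quadratic in the $\xi$'s and independent of $y$. The body of
$(\Pi T)^2M$ is $TM$, with coordinates $(x,y)$; supports of gorms are subsets
of $TM$.

In a chart we expand a gorm as $\gamma=\sum_I\gamma_I(x,y)\,\xi^I$. We write
$\gamma_\emptyset$ for the term without $\xi$'s and $\gamma_\tp$ for the
coefficient of $\xi_1^1\xi_2^1\cdots\xi_1^m\xi_2^m$. The restriction of
$\gamma$ to constant maps is the function $\gamma|_M=\gamma_\emptyset(x,0)$.
It is locally constant if $\gamma$ is closed, since its derivative in $x^j$ is
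the coefficient of $\xi_1^j$ in $d_1\gamma$ at $y=0$.

If $f$ is real and $h$ is a smooth function on $\R$, the gorm $h(d_1d_2f)$ is
defined by Taylor expansion in the nilpotent term of (\ref{eq:ddf}). It is
closed, by the chain rule and $d_1^2=0$. All our auxiliary closed gorms will be
products of gorms of this kind.

\subsection{Integration}\label{sub:int}

Let $M$ be compact. We call $\gamma$ \emph{integrable} if $M$ has a finite
atlas such that, in each of its charts $U$, the coefficients $\gamma_I$ are
absolutely integrable over $K\times\R^m$ for all compact $K\subset U$. Nothing
is assumed about their derivatives or their pointwise growth. With a partition
of unity $\rho_U$ subordinate to this atlas, the integral is
\begin{equation}\label{eq:def}
\int\gamma=\sum_U\int\rho_U(x)\,\gamma_\tp(x,y)\,dx\,dy .
\end{equation}

For compactly supported gorms this does not depend on the choices. It suffices
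to check this for a gorm supported over the intersection of two charts, by
making the substitution (\ref{eq:change}). The Taylor expansion in $n$ adds
only $y$-derivatives, which integrate to zero. The substitution
$\tilde\xi_a=J\xi_a$ multiplies the top coefficient by $(\det J)^2$, and this
is just the Jacobian of $(x,y)\mapsto(\tilde x,Jy)$. (For the other integrable
gorms, independence of the choices will follow from (\ref{eq:cutoff}).)

We also have the Stokes formula
\begin{equation}\label{eq:stokes}
\int d_1\eta=0\qquad\text{for every compactly supported }\eta .
\end{equation}
Indeed, writing $\eta=\sum\rho_U\eta$ we may work in one chart. There
$y^j\partial_{\xi_2^j}\eta$ has no top coefficient, while that of
$\xi_1^j\partial_{x^j}\eta$ is a sum of $x$-derivatives.

\section{Appetizer: two limits in $\R^m$}\label{sec:local}

Let $\eta$ be any compactly supported gorm on $\R^m$, closed or not. We shall
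find the limit of $\int\eta\,e^{it\,d_1d_2f}$, as $t\to+\infty$, for two kinds
of functions $f$.

If $f=x^1$ then $d_1d_2f=y^1$, and by the Riemann--Lebesgue lemma
\begin{equation}\label{eq:regular}
\int\eta\,e^{it\,d_1d_2f}=\int\eta_\tp\,e^{ity^1}dx\,dy\ \longrightarrow\ 0 .
\end{equation}

Next let $f=\mathrm{const}+\frac12\sum_j\epsilon_j(x^j)^2$ with
$\epsilon_j=\pm1$, and put $\langle x,y\rangle=\sum_j\epsilon_jx^jy^j$. By
(\ref{eq:ddf}),
\[
e^{it\,d_1d_2f}=e^{it\langle x,y\rangle}\prod_{j=1}^m
\bigl(1+it\,\epsilon_j\,\xi_1^j\xi_2^j\bigr).
\]
The top coefficient of $\eta\,e^{it\,d_1d_2f}$ is therefore
$e^{it\langle x,y\rangle}\sum_{k=0}^m t^kg_k(x,y)$, where the $g_k$ are smooth,
compactly supported and independent of $t$, and
$g_m=i^m\epsilon_1\cdots\epsilon_m\,\eta_\emptyset$.

For $g\in C_c^\infty(\R^{2m})$ put
$\hat g(x,p)=\int g(x,y)\,e^{i\langle p,y\rangle}dy$. This function decreases
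rapidly in $p$, uniformly in $x$. The substitution $p=tx$, dominated
convergence and Fourier inversion give
\[
t^m\!\int g\,e^{it\langle x,y\rangle}dx\,dy=\int\hat g(p/t,p)\,dp
\ \longrightarrow\ \int\hat g(0,p)\,dp=(2\pi)^m g(0,0).
\]
So the terms with $k<m$ disappear in the limit, and we are left with
\begin{equation}\label{eq:critical}
\int\eta\,e^{it\,d_1d_2f}\ \longrightarrow\
(2\pi i)^m\,\epsilon_1\cdots\epsilon_m\;\eta_\emptyset(0,0).
\end{equation}

\section{Euler characteristic without curvature}

We can now prove the theorem of Kochan and \v Severa, in the following form.

\medskip\noindent\textbf{Theorem.} \emph{Let $M$ be a compact connected manifold
of dimension $m$, and let $\gamma$ be an integrable gorm on $M$ with
$d_1\gamma=0$. Then}
\begin{equation}\label{eq:main}
\int\gamma=(2\pi i)^m\,\chi(M)\;\gamma|_M .
\end{equation}

In \cite{KS} it is also assumed that $d_2\gamma=0$; for the constant printed
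there, see Section \ref{sub:constant}.

We use the following textbook facts \cite[\S\S2, 5, 6]{Mil}. There is a smooth
function $f:M\to\R$ whose critical points are nondegenerate, and hence finite
in number. Each critical point $c$ is the origin of a chart in which
$f=f(c)+\frac12\sum_j\epsilon_j(x^j)^2$, $\epsilon_j=\pm1$. The signs
$\epsilon(c)=\epsilon_1\cdots\epsilon_m$ add up to $\chi(M)$.

\subsection{A special case: compact support}

Suppose first that $\gamma$ has compact support. Since both $\gamma$ and
$e^{it\,d_1d_2f}$ are closed, (\ref{eq:stokes}) gives
\[
\frac{d}{dt}\int\gamma\,e^{it\,d_1d_2f}
=i\int d_1\bigl(d_2f\cdot\gamma\,e^{it\,d_1d_2f}\bigr)=0 .
\]
Hence $\int\gamma=\lim_{t\to\infty}\int\gamma\,e^{it\,d_1d_2f}$.

Cover $M$ by one chart as above for each critical point, and by finitely many
charts in which $f=x^1$. Let $\rho_U$ be a subordinate partition of unity. A
critical point lies only in its own chart $U$, so $\rho_U=1$ at that point. Now
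apply (\ref{eq:regular}) or (\ref{eq:critical}) to each $\eta=\rho_U\gamma$ and
add the results:
\[
\int\gamma=(2\pi i)^m\sum_c\epsilon(c)\;\gamma|_M=(2\pi i)^m\chi(M)\;\gamma|_M .
\]

\subsection{The general case}\label{sub:general}

It remains to cut $\gamma$ off while keeping it closed. Choose an embedding
$(X^1,\dots,X^N):M\to\R^N$ and a function $h\in C_c^\infty(\R)$ with $h(0)=1$.
For $0<s\le1$ let
\[
\kappa_s=\prod_{\nu=1}^N h\bigl(s\,d_1d_2X^\nu\bigr).
\]
This gorm is closed and $\kappa_s|_M=1$. Its support is compact, because all
the functions $dX^\nu(y)$ on $TM$ are bounded there. Thus $\gamma\kappa_s$ falls
under the special case, and for every $s$
\[
\int\gamma\kappa_s=(2\pi i)^m\chi(M)\;\gamma|_M .
\]
In any chart, (\ref{eq:ddf}) gives
\begin{equation}\label{eq:taylor}
h\bigl(s\,d_1d_2X^\nu\bigr)=\sum_{l=0}^m\frac{s^l}{l!}\;
h^{(l)}\bigl(s\,dX^\nu(y)\bigr)
\Bigl(\frac{\partial^2X^\nu}{\partial x^j\partial x^k}\,\xi_1^j\xi_2^k\Bigr)^{l}.
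\end{equation}
Consequently the coefficients of $\kappa_s$ are bounded uniformly in $s$ and
$y$, for $x$ in a compact set, and as $s\to0$ they converge pointwise to the
coefficients of the gorm $1$. Dominated convergence in (\ref{eq:def}) shows
that for every integrable $\gamma$, closed or not,
\begin{equation}\label{eq:cutoff}
\int\gamma=\lim_{s\to0}\int\gamma\kappa_s .
\end{equation}
This finishes the proof of (\ref{eq:main}).

\section{Two examples}

\subsection{The sphere and the constant}\label{sub:constant}

The constant in \cite{KS} is $\frac12(-\pi)^{m/2}S_m$, where $S_m$ is the area
of the unit $m$-sphere. For odd $m$ the constant is immaterial, as
$\chi(M)=0$. For even $m$ the printed one equals $(2\pi i)^m\,(m/2)!/m!$, so
a combinatorial factor is missing from it. Here is a direct check for $m=2$.

On the unit sphere in $\R^3$ take
$\gamma=\exp\bigl(-\sum_{\nu=1}^3(d_1d_2X^\nu)^2\bigr)$. It is integrable in
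every chart, it is annulled by $d_1$ and $d_2$, and $\gamma|_M=1$. By the
invariance of the integral, $\bigl(\int\gamma_\tp\,dy\bigr)dx$ is a
rotation-invariant density, so it is enough to find it at the north pole. Use
the coordinates $x^1=X^1$, $x^2=X^2$, in which $X^3=\sqrt{1-|x|^2}$. At $x=0$
we have $d_1d_2X^3=-\xi_1^1\xi_2^1-\xi_1^2\xi_2^2$, and so
\[
\gamma=e^{-|y|^2}\bigl(1-2\,\xi_1^1\xi_2^1\xi_1^2\xi_2^2\bigr).
\]
The density is $-2\pi$ times the area element, and $\int\gamma=-8\pi^2$. This
agrees with (\ref{eq:main}), while the printed constant would give $-4\pi^2$.

\subsection{The gorm $1$ and integrability}

The word ``integrable'' is not formally defined in \cite{KS}. It cannot refer to
the top coefficient alone: the closed gorm $\gamma=1$ has $\gamma_\tp=0$, and
it would contradict the theorem whenever $\chi(M)\ne0$.

Our proof in fact works right up to this counterexample. By
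(\ref{eq:taylor}), for $x$ in a compact set $K$, the coefficients of $\kappa_s$
of degree $2l$ in the $\xi$'s are $O(s^l)$ and vanish for $|y|>C/s$. Hence
(\ref{eq:cutoff}), and with it the theorem, holds as soon as $\gamma_\tp$ is
absolutely integrable over each $K\times\R^m$ and
\[
\int_K\int_{|y|\le R}|\gamma_I|\,dy\,dx=o(R^{\,l})\qquad(R\to\infty)
\]
for all monomials $\xi^I$ of degree $2m-2l$, $1\le l\le m$. The gorm $1$ shows
that $o$ cannot be replaced by $O$.

One may also prefer to define integrability by expanding in the covariant
coordinates $y^j+\Gamma^j_{kl}\xi_1^k\xi_2^l$ of a connection, as used in
\cite{BE}. The theorem holds in this reading too, with the same proof. Such a
shift of $y$ preserves integrals of compactly supported gorms, as in Section
\ref{sub:int}, and in (\ref{eq:taylor}) it only replaces the second derivatives
by covariant ones.

\end{document}
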